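# The exact spatial decay of breather harmonics in nonlinear Hamiltonian lattices

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We study the spatial decay of each Fourier harmonic of a discrete breather, in any lattice dimension and at any coupling. We first derive a bound valid for all nonresonant breathers. For even potentials and frequencies above the phonon band we obtain the asymptotic form of every harmonic. For hard lattices a convergent map yields breathers whose harmonics obey matching upper and lower bounds on the whole lattice. In chains these results prove the nonlinear corrections proposed by Flach. In two or more dimensions his rule fails: within an explicit frequency window, and in an open set of directions, a harmonic decays more slowly than any product of linear tails.

PACS number(s): 05.45.-a ; 63.20.Pw ; 63.20.Ry

## 1 Introduction

Discrete breathers are vibrations of a perfect nonlinear lattice that are periodic in time and localized in space [1–3]. They are known to exist at weak coupling [4], at small amplitude [5] and for hard potentials [6]. Exponential localization of the solution as a whole is also well established [4,7]. A finer question is how each harmonic $A_k(x)e^{ik\omega t}$ decays.

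Linearization in the tail assigns to the harmonic $k$ an exponent $\gamma_k$, fixed by the position of $k\omega$ relative to the phonon band [8]. In [9] Flach computed breathers of chains with an iterative map and found that some harmonics decay more slowly than this. He explained the effect by a rule: the harmonic $k$ takes the exponent $\gamma_{k_1}+\dots+\gamma_{k_n}$, with $k_1+\dots+k_n=k$, whenever such a sum is smaller than $\gamma_k$. He expected higher dimensions to behave in the same way. The rule rests on a comparison of terms and on numerical evidence. It is reviewed in [2] and has been applied to spin lattices [10]. We know of no proof of it, and of no determination of the nonlinear tails in higher dimensions.

Here we derive the tails rigorously. Let $g_k$ be the lattice Green function at frequency $k\omega$. For even potentials, $\omega$ above the band and odd $k\ge3$, our main result is

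$$c\,(g_k*g_1^{\,k})(x)\le |A_k(x)|\le C\,(g_k*g_1^{\,k})(x),\qquad x\in\mathbb Z^d, \tag{1}$$

where $g_1^k$ is the pointwise power. The upper bound holds for every breather with odd harmonics only. The lower bound holds for the *positive* breathers, which we construct in hard lattices at every such frequency and every coupling. With $r=|x|$, their tails take three forms:

| direction | modulus of $A_k(x)$, up to a direction-dependent constant |
|---|---|
| free | $r^{-(d-1)/2}\,e^{-\gamma_k(x)}$ |
| slaved | $r^{-k(d-1)/2}\,e^{-k\gamma_1(x)}$ |
| refracted | $r^{-[k(d-1)-1]/2}\,e^{-\Gamma_k(x)}$, with $\Gamma_k<\min(\gamma_k,k\gamma_1)$ |

The first two are the alternatives of [9]. The third occurs in every dimension $d\ge2$ and is missed by that rule.

## 2 Formulation of the problem

We take one degree of freedom per site of $\mathbb Z^d$, with

$$H=\sum_x\Big[\tfrac12P_x^2+V(X_x)+\sum_{j=1}^d\Phi(X_{x+\nu_j}-X_x)\Big]. \tag{2}$$

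The $\nu_j$ are the coordinate unit vectors, and $\sum_\nu$ runs over all $\pm\nu_j$. The potentials are smooth, analytic near $0$ and stationary at $0$, with $v_2=V''(0)\ge0$ and $\phi_2=\Phi''(0)>0$. A breather is a solution

$$X_x(t)=\sum_{k\in\mathcal I}A_k(x)e^{ik\omega t},\qquad \sup_t|X_x(t)|\to0\quad(|x|\to\infty). \tag{3}$$

In general $\mathcal I=\mathbb Z$. If $V$ and $\Phi$ are even and $X(t+\pi/\omega)=-X(t)$, we let $\mathcal I$ be the odd integers.

Put $a=\omega^2/(2\phi_2)$ and $b=d+v_2/(2\phi_2)$. Write the nonlinear part of the force as $-\phi_2N$, and let $(SA)(x)=\sum_\nu A(x+\nu)$. The equations of motion become

$$[2(b-ak^2)-S]A_k=-N_k . \tag{4}$$

For large $|x|$, $N_k(x)$ is a convergent sum of *monomials*, that is, multiples of $A_{k_1}(x+z_1)\cdots A_{k_p}(x+z_p)$ with $p\ge2$, $|z_i|\le1$ and $\sum k_i=k$. The coefficients of degree $p$ are at most $C^p$.

We assume throughout that no harmonic lies in the phonon band. This means $\mu_k:=|ak^2-b|>d$ for all $k\in\mathcal I$. Positive constants $c,C,\delta$ may depend on the breather and on $k$, but not on $x$. We write $\hat x=x/|x|$.

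Let us collect what is known about the linear problem. Define

$$\chi(\theta)=\sum_j\cosh\theta^j,\qquad W_k=\{\theta\in\mathbb R^d:\chi(\theta)\le\mu_k\},\qquad \gamma_k(x)=\max_{\theta\in W_k}\theta\cdot x . \tag{5}$$

The boundary of $W_k$ is smooth and has positive curvature. Hence the maximum is attained at a single point $\theta_k(\hat x)=\nabla\gamma_k(x)$. The Hessian of $\gamma_k$ at $x\neq0$ is nonnegative, with kernel $\mathbb Rx$.

The Green function $g_k=(2\mu_k-S)^{-1}\delta_0$ is a sum over walks from $0$ to $x$, in which a walk of $n$ steps has weight $(2\mu_k)^{-n-1}$. Thus $g_k>0$ and

$$\sum_xg_k(x)e^{\theta\cdot x}=\frac1{2\mu_k-2\chi(\theta)},\qquad\theta\in\operatorname{int}W_k. \tag{6}$$

We also have

$$g_k(x)g_k(y)\le g_k(0)g_k(x+y),\qquad g_k(x)\le g_k(0)e^{-\gamma_k(x)} . \tag{7}$$

The first inequality follows by cutting walks at their first visit to $x$. The second follows by applying the first along the multiples of $x$ and using (6).

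The theorem of Ney and Spitzer ([11], [12, §25]; see also [13]), applied to the walk tilted by a point of $\partial W_k$, gives

$$g_k(x)=[\kappa_k(\hat x)+o(1)]\,|x|^{-(d-1)/2}e^{-\gamma_k(x)} \tag{8}$$

uniformly in the direction, with $\kappa_k$ continuous and positive. Since $\gamma_k(x-y)\ge\theta_k(\hat x)\cdot(x-y)$, it follows that

$$\frac{g_k(x-y)}{g_k(x)}\le C(1+|y|)^{(d-1)/2}e^{\theta_k(\hat x)\cdot y},\qquad \frac{g_k(x-y)}{g_k(x)}\to e^{\theta_k(u)\cdot y}\quad(x\to\infty,\ \hat x\to u). \tag{9}$$

Finally let $\varepsilon(x)=(-1)^{x_1+\dots+x_d}$. The bounded solution of (4) is $-g_k*N_k$ below the band and $(\varepsilon g_k)*N_k$ above it. In both cases

$$|A_k|\le g_k*|N_k|. \tag{10}$$

## 3 The method of bounding tails: designing a weight

Anisotropic exponential weights are familiar from the theory of bound states [14]. Here we need one weight for each harmonic, and the weights must be compatible with multiplication.

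Consider families $(K_k)_{k\in\mathcal I}$ of compact convex sets that are invariant under sign changes of the coordinates. Call such a family *admissible* if

$$K_k\subset W_k,\qquad K_{k_1+\dots+k_p}\subset K_{k_1}+\dots+K_{k_p} \tag{11}$$

whenever the indices and their sum lie in $\mathcal I$. Taking the closed convex hull of all admissible families gives an admissible family. From now on $K_k$ denotes this largest family, and $\Gamma_k(x)=\max_{\theta\in K_k}\theta\cdot x$.

**Theorem 1.** *For every nonresonant breather, every $k\in\mathcal I$ and every $s<1$,*

$$|A_k(x)|\le Ce^{-s\Gamma_k(x)}. \tag{12}$$

*Proof.* Choose $\rho>0$ such that $[-4\rho,4\rho]^d\subset W_k$ for all $k$. By (7), $g_k(x)\le Ce^{-4\rho|x|_1}$ uniformly in $k$.

*A first exponential bound.* The equations of motion give $\sup_t|\ddot X_x|\to0$, so $U(x)=\sum_k|A_k(x)|$ tends to zero. The sum $\sum_k|N_k(x)|$ is finite at every site. For large $|x|$ it is at most $C\max_{|z|\le1}U(x+z)^2$.

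Let $m_L=\sup_xU(x)e^{2\rho\min(|x|_1,L)}$. In (10), separate a sufficiently large finite set of sites from the rest. This gives $m_L\le C+m_L/2$, with $C$ independent of $L$. Hence $U(x)\le Ce^{-2\rho|x|_1}$.

*Truncation.* Fix $R>\rho$ and put $K_k^R=K_k\cap[-R,R]^d$, with support function $\Gamma_k^R$. This family is again admissible. Indeed, suppose $\theta=\sum_i\theta_i$ with $\theta_i\in K_{k_i}$. Replace each coordinate $\theta_i^j$ by $\theta^j|\theta_i^j|/\sum_{m}|\theta_m^j|$, or by $0$ if the denominator vanishes. The sum is unchanged. The new coordinate exceeds neither $|\theta_i^j|$ nor $|\theta^j|$ in modulus, so the new vectors lie in $K^R_{k_i}$ if $\theta\in[-R,R]^d$.

*Improving the weight.* For $0\le s<1$ put

$$w_k^s(x)=s\Gamma_k^R(x)+(1-s)\rho|x|_1,\qquad \tilde w_k(x)=w_k^s(x)+(1-s)\rho|x|_1 .$$

Suppose that $\sum_{k,x}|A_k(x)|e^{w_k^s(x)}<\infty$, as we have just shown for $s=0$. A monomial of $N_k$ has at least two factors, so (11) gives $\sum_iw^s_{k_i}\ge\tilde w_k$. A shift by one site changes a weight by at most $R$. For large $|x|$ we therefore have

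$$\sum_k|N_k(x)|e^{\tilde w_k(x)}\le C\max_{|z|\le1}\Big(\sum_j|A_j(x+z)|e^{w_j^s(x+z)}\Big)^2 .$$

At the finitely many other sites the weights are bounded in $k$. Thus $\sum_{k,x}|N_k|e^{\tilde w_k}<\infty$.

The function $\tilde w_k$ is a norm, and $\tilde w_k\le\gamma_k-2(1-s)\rho|x|_1$. So $\sum_xg_ke^{\tilde w_k}$ is bounded uniformly in $k$, and (10) gives $\sum_{k,x}|A_k|e^{\tilde w_k}<\infty$.

Now $\tilde w_k\ge w_k^{s'}$, where $1-s'=(1-s)(1-\rho/R)$. Repeating the step drives $s$ to $1$, and we obtain

$$\sum_{k,x}|A_k(x)|e^{s\Gamma_k^R(x)}<\infty\qquad\text{for all }s<1\text{ and all }R. \tag{13}$$

For fixed $k$ and large $R$ we have $\Gamma_k^R=\Gamma_k$. ∎

Inserting (13) into the power series for $N$ gives a rule that we use repeatedly.

**(M)** *Any collection of monomials with $\sum_i\Gamma^R_{k_i}(x)\ge\Lambda(x)$ has a sum of order $O(e^{-s\Lambda(x)})$ as $x\to\infty$, for each $s<1$.*

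For chains this already gives the leading term. Let $d=1$ and write $\gamma_k,\Gamma_k$ for the values at $x=1$. Then (11) yields

$$\Gamma_k=\min\{\gamma_{k_1}+\dots+\gamma_{k_n}:\ n\ge1,\ k_1+\dots+k_n=k\}, \tag{14}$$

which is the rule of [9]. Let $\lambda_k=\pm e^{-\gamma_k}$, with the sign of $b-ak^2$.

**Corollary.** *For every nonresonant breather of a chain there are polynomials $P_k^\pm$ such that, as $x\to+\infty$,*

$$A_k(x)=[P_k^+(x)+(-1)^xP_k^-(x)]e^{-\Gamma_kx}+O(e^{-(\Gamma_k+\delta)x}). \tag{15}$$

*If the minimum in (14) is attained only for $n=1$, the leading term is a multiple of $\lambda_k^x$.*

*Proof.* The $\gamma_j$ are positive and tend to infinity, so only finitely many sums of them lie below any given bound. We use induction in order of increasing $\Gamma_k$.

By (M), the monomials of $N_k$ with $\sum\Gamma_{k_i}>\Gamma_k$ sum to $O(e^{-(\Gamma_k+\delta)x})$. The finitely many other monomials contain only harmonics with $\Gamma_{k_i}<\Gamma_k$, so they have the form (15). They are absent if only $n=1$ attains the minimum.

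The Green function is a multiple of $\lambda_k^{|x|}$, and $\gamma_k\ge\Gamma_k$. Summing geometric series shows that convolution with it preserves the form (15), possibly with a smaller $\delta$. If only the error term is present, the convolution is a multiple of $\lambda_k^x$ plus an error of the same kind. ∎

## 4 The spatial decay above the phonon band

Now let $V$ and $\Phi$ be even, let $\mathcal I$ be the odd integers, and let $\omega^2>v_2+4d\phi_2$. Then $\mu_k=ak^2-b$. Put $Y=\varepsilon X$ and $B_k=\varepsilon A_k$, and define

$$f(z)=\frac{V'(z)-v_2z}{\phi_2}=f_3z^3+\dots,\qquad h(z)=\frac{\Phi'(z)}{\phi_2}-z=h_3z^3+\dots$$

Equation (4) becomes

$$B_k=g_k*F_k,\qquad \sum_kF_k(x)e^{ik\omega t}=f(Y_x)+\sum_\nu h(Y_x+Y_{x+\nu}). \tag{16}$$

We call the lattice *hard* if $f$ and $h$ are polynomials with nonnegative coefficients and $f_3+h_3>0$. Examples are model III of [9] and the $\beta$-Fermi–Pasta–Ulam lattice. A breather of a hard lattice is *positive* if all $B_k(x)>0$.

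For odd $k\ge3$ we call a unit vector $u$

- *free* if $\theta_k(u)\in\operatorname{int}(kW_1)$;
- *slaved* if $k\theta_1(u)\in\operatorname{int}W_k$;
- *refracted* if $\Gamma_k(u)<\min(\gamma_k(u),k\gamma_1(u))$.

Each of these sets is open. The amplitudes will involve the following recursion. For $\vartheta\in\partial W_1$ put $\beta_1=1$ and $p_k(\zeta)=\sum_{j<k}\beta_j\zeta^j$, summed over positive odd $j$. Then define

$$\sigma_k(\vartheta)=\text{coefficient of }\zeta^k\text{ in }\ f(p_k(\zeta))+\sum_\nu h\big(p_k(\zeta)+p_k(\zeta e^{-\vartheta\cdot\nu})\big),\qquad \beta_k=\frac{\sigma_k}{2\mu_k-2\chi(k\vartheta)}. \tag{17}$$

The proof will show that every denominator we use is positive.

**Theorem 2.** *Let $k\ge3$ be odd and put $M_k=g_k*g_1^k$. The following holds for every breather of the kind considered in this section.*

*(a) The decay exponent of Theorem 1 is given by*

$$K_k=W_k\cap kW_1,\qquad \Gamma_k(x)=\min_{y\in\mathbb R^d}\,[k\gamma_1(y)+\gamma_k(x-y)]. \tag{18}$$

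*(b) We have $|A_1|\le Cg_1$ and $|A_k|\le CM_k$. Moreover $\ln M_k(x)=-\Gamma_k(x)+O(\ln|x|)$.*

*(c) Let $x\to\infty$ with $\hat x\to u$. Then $B_1/g_1\to\alpha(u):=\sum_yF_1(y)e^{\theta_1(u)\cdot y}$, and*

$$B_k/g_k\to\textstyle\sum_yF_k(y)e^{\theta_k(u)\cdot y}\qquad(u\text{ free}), \tag{19}$$

$$B_k/g_1^k\to\beta_k(\theta_1(u))\,\alpha(u)^k\qquad(u\text{ slaved}), \tag{20}$$

$$B_k/M_k\to\sigma_k(\theta_1(\hat y_*))\,\alpha(\hat y_*)^k\qquad(u\text{ refracted}). \tag{21}$$

*In the last case $y_*$ is the unique minimizer in (18) for $x=u$, and there is $m(u)>0$ with*

$$M_k(x)=[m(u)+o(1)]\,|x|^{-[k(d-1)-1]/2}e^{-\Gamma_k(x)}. \tag{22}$$

*(d) For a positive breather, $|A_1|\ge cg_1$ and $|A_k|\ge cM_k$, and all limits in (c) are positive.*

*Proof.* **Step 1: geometry.** We have $W_k=\{\theta:\Omega(\theta)\le|k|\}$, where $\Omega=\sqrt{(b+\chi)/a}$. The function $b+\chi$ is a positive combination of exponentials whose exponents $0,\pm\nu_j$ affinely span $\mathbb R^d$. Hence $\ln(b+\chi)$ is strictly convex, and so is $\Omega$. Applying this to $t\mapsto\Omega(t\vartheta)-t$ on $[1,k]$ gives

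$$\vartheta\in W_1,\quad k\vartheta\in W_k\quad\Longrightarrow\quad j\vartheta\in\operatorname{int}W_j\quad(1<j<k). \tag{23}$$

The case $\vartheta=0$ is trivial.

Consider the sets $W_k\cap|k|W_1$. If $\theta$ lies in the $k$-th set and $k=\sum k_i$ with all $k_i>0$, then (23) puts $k_i\theta/k$ in the $k_i$-th set. This verifies (11) for positive indices. For arbitrary signs it suffices to note that the sets grow with $|k|$.

Conversely, (11) forces every admissible family into $W_k\cap|k|W_1$. This proves the first formula in (18). The second is the usual formula for the support function of an intersection [16, Cor. 16.4.1]. Also $K_k\subset\operatorname{int}K_{k+2}$, so $\Gamma_{k+2}(x)\ge\Gamma_k(x)+\delta|x|$.

Next we estimate $M_k(x)$. For a lower bound, keep only the lattice point nearest to a minimizer in (18). For an upper bound, note that each of the $O(|x|^d)$ terms with $|y|\le C|x|$ is $O(e^{-\Gamma_k(x)})$, and the other terms are negligible when $C$ is large. Using (7) and (8) we get

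$$c(1+|x|)^{-(k+1)(d-1)/2}e^{-\Gamma_k(x)}\le M_k(x)\le C(1+|x|)^de^{-\Gamma_k(x)}. \tag{24}$$

**Step 2: the fundamental.** Every monomial of $F_1$ has $\sum|k_i|\ge3$. By (M) and Step 1, $|F_1(y)|\le Ce^{-\gamma_1(y)-\delta|y|}$. Now (9) and dominated convergence give $|B_1|\le Cg_1$ and $B_1/g_1\to\alpha(u)$.

**Step 3: the source of a higher harmonic.** We use induction on $k$ and assume (20) for all odd $j$ with $1<j<k$. Let $Z$ be the closed set of directions $u$ with $k\theta_1(u)\in W_k$. We claim that

$$F_k(y)=s_k(y)\,g_1(y)^k+E_k(y),\qquad |E_k(y)|\le Ce^{-\Gamma_k(y)-\delta|y|}, \tag{25}$$

where $s_k$ is bounded and $s_k(y)\to\sigma_k(\theta_1(u))\alpha(u)^k$ as $y\to\infty$ with $\hat y\to u\in Z$.

A monomial containing a negative index has $\sum|k_i|\ge k+2$. By (M), all such monomials together can be absorbed in $E_k$. Let $F_k^+$ be the finite sum of the remaining monomials, whose indices satisfy $0<k_i<k$.

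By (23), each $u\in Z$ is slaved for all odd $j$ with $1<j<k$. Choose a compact neighbourhood $O$ of $Z$ in the unit sphere on which this remains true. Put $s_k=F_k^+/g_1^k$ when $\hat y\in O$, and $s_k=0$ otherwise.

If $\hat y\to u\in O$ and $\vartheta=\theta_1(u)$, then Step 2, the induction hypothesis and (9) give

$$B_j(y+z)/g_1(y)^j\to\beta_j(\vartheta)\,\alpha(u)^je^{-j\vartheta\cdot z}$$

for $j<k$ and fixed $z$. By (17), $s_k$ has the stated limit. It is bounded because $O$ is compact.

It remains to bound $F_k^+$ outside $O$. We show that

$$\Gamma_{k_1}(u)+\dots+\Gamma_{k_p}(u)>\Gamma_k(u)\qquad\text{for }u\notin Z,\quad 0<k_i<k,\quad\textstyle\sum k_i=k. \tag{26}$$

Let $\theta$ maximize $\theta\cdot u$ on $K_k$. Since $k_i\theta/k\in K_{k_i}$, the weak inequality holds. Equality would make $k_1\theta/k$ a maximizer on $K_{k_1}$. By (23), either $k_1=1$ or this point is interior to $W_{k_1}$. It would therefore be a local, hence global, maximizer on $k_1W_1$. Then $\theta/k=\theta_1(u)$, so $u\in Z$, a contradiction.

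The gap in (26) is uniform on the closure of the complement of $O$. So (M) puts this part of $F_k^+$ into $E_k$, and (25) follows.

**Step 4: the upper bound.** The first term of (25) contributes at most $CM_k$ to $|B_k|$. By (24), $|E_k(y)|\le CM_k(y)e^{-\delta|y|/2}$. By (7), $g_k(x-y)M_k(y)\le g_k(0)M_k(x)$. Summing over $y$ gives $g_k*|E_k|\le CM_k$, which completes (b).

**Step 5: the limits.** If $u$ is free, (25) shows that $|F_k(y)|e^{\theta\cdot y}$ decays exponentially, uniformly for $\theta$ near $\theta_k(u)$. Then (9) and dominated convergence give (19).

If $u$ is slaved or refracted, then $\gamma_k(u)>\Gamma_k(u)$. Consider the function

$$y\mapsto\gamma_k(u-y)+\Gamma_k(y)+\tfrac\delta2|y|.$$

It is at least $\Gamma_k(u)+\delta|y|/2$, and it exceeds $\Gamma_k(u)$ at $y=0$. Its minimum therefore exceeds $\Gamma_k(u)$, with a uniform gap for nearby directions. Hence $(g_k*E_k)(x)$ is exponentially small compared with $e^{-\Gamma_k(x)}$, and only the first term of (25) matters.

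For slaved $u$ we have $\Gamma_k=k\gamma_1$ near $u$. The first term, divided by $g_1(x)^k$, contributes

$$\sum_zg_k(z)\,s_k(x-z)\Big[\frac{g_1(x-z)}{g_1(x)}\Big]^k .$$

Since $k\theta_1(u)\in\operatorname{int}W_k$, (9) provides a summable majorant. By (6) the limit is (20). This closes the induction.

For refracted $u$, let $y_*$ minimize the convex function $\psi(y)=k\gamma_1(y)+\gamma_k(u-y)$, and put $z_*=u-y_*$. The vectors $y_*$ and $z_*$ are linearly independent. Otherwise both would be multiples of $u$, and $\psi(y_*)$ would be at least $\min(\gamma_k(u),k\gamma_1(u))$.

The Hessians of the two terms of $\psi$ at $y_*$ have kernels $\mathbb Ry_*$ and $\mathbb Rz_*$. Their sum $D$ is therefore positive definite, and $y_*$ is the only minimizer. The condition $\nabla\psi(y_*)=0$ reads

$$k\,\theta_1(\hat y_*)=\theta_k(\hat z_*), \tag{27}$$

so $\hat y_*\in Z$.

We now apply Laplace's method to $\sum_yg_k(x-y)s_k(y)g_1(y)^k$. The minimizer belonging to $\hat x$ tends to $y_*$. Terms with $y/|x|$ outside a fixed neighbourhood of $y_*$ are exponentially negligible by (7). Inside this neighbourhood (8) applies to both Green functions, and $s_k$ is close to its limit. What remains is a Riemann sum for a $d$-dimensional Gaussian of width $|x|^{1/2}$.

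The same computation with $s_k=1$ evaluates $M_k$. The power of $|x|$ is $d/2-(k+1)(d-1)/2$, which gives (21) and (22) with

$$m(u)=\frac{(2\pi)^{d/2}}{\sqrt{\det D}}\;\frac{\kappa_1(\hat y_*)^k\,\kappa_k(\hat z_*)}{|y_*|^{k(d-1)/2}\,|z_*|^{(d-1)/2}} .$$

**Step 6: positive breathers.** Here all monomials are nonnegative. Hence

$$B_1\ge F_1(0)g_1,\qquad F_k\ge cB_{k-2}B_1^2,\qquad B_k\ge g_k(0)F_k .$$

By induction $F_k\ge cg_1^k$, so $B_k\ge cM_k$. The sums in (c) have positive terms, and (17) gives $\sigma_k>0$. ∎

Parts (b) and (d) together are (1). They hold in all directions, including the borders between the three types.

## 5 Solutions

We now show that positive breathers exist throughout the frequency range of Section 4. We obtain them as limits of a map for the Fourier coefficients. Unlike the map of [9], this one has guaranteed convergence.

The ingredients are known. They are a normalized iteration in the manner of Petviashvili [17], Nehari's constraint [18], Herrmann's invariant cones of unimodal profiles [19], and the gradient-inequality argument for descent methods [20].

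Take a hard lattice and $\omega$ above the band. Consider real arrays $B_k(x)=B_{-k}(x)$, with $k$ odd, and the scalar product

$$(B,B')=\sum_{k,x}B_k(x)\,[(2\mu_k-S)B_k'](x).$$

The norm is equivalent to $(\sum k^2B_k(x)^2)^{1/2}$, so it controls $\sum_x\sup_tY_x^2$.

Let $\tilde f,\tilde h$ be the primitives of $f,h$ that vanish at $0$. Let $I(B)$ be the time average of $\sum_x\tilde f(Y_x)+\sum_{\text{bonds}}\tilde h(Y_x+Y_y)$. The action $J=\frac12\|B\|^2-I$ is a continuous polynomial. Its gradient is $B-G(B)$, where $G(B)_k=g_k*F_k$.

Choose a centre $\xi\in\{0,\frac12\}^d$. Call a sequence *unimodal* if it is nonnegative, even, and nonincreasing in the modulus of its argument. Let $\mathcal C$ be the closed cone of arrays of finite norm that are unimodal in each of the variables $k,x_1-\xi_1,\dots,x_d-\xi_d$ separately.

For nonzero $Z\in\mathcal C$ put $Q(Z)=I'(Z)Z/\|Z\|^2$. Then $Q(sZ)/s^2$ is positive and nondecreasing in $s>0$. So the map

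$$B^{(n+1)}=s_nG(B^{(n)}),\qquad Q(B^{(n+1)})=1,\qquad s_n>0, \tag{28}$$

determines $s_n$ uniquely.

**Theorem 3.** *For every hard lattice, every $\omega$ above the band and every nonzero $B^{(0)}\in\mathcal C$, the iterates (28) converge in norm to a positive breather of frequency $\omega$ centred at $\xi$.*

For $\xi=0$ one may start from the single-site excitation of $k=\pm1$ used in [9].

*Proof.* *Invariance.* Convolution preserves unimodality on the integers and half-integers, because unimodal sequences are positive combinations of indicators of centred intervals. Products in time are convolutions in $k$, and they preserve monotonicity in $x$. In each lattice direction, the bond term of (16) applies $h$ between two convolutions with $(1,1)$. So $F$ is unimodal in every variable.

Furthermore,

$$(2\mu_k-S)^{-1}=\sum_{n\ge0}(2\mu_k+2d)^{-n-1}(2d+S)^n .$$

The operator $2d+S$ is a sum of convolutions with $(1,2,1)$, and the coefficients decrease with $|k|$. Hence $G(\mathcal C)\subset\mathcal C$.

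*Compactness.* Monotonicity gives $\sum_kk^2B_k(x)^2\le C\|B\|^2/\prod_j(1+|x_j|)$ on $\mathcal C$. On bounded subsets of $\mathcal C$, the $\ell^2$ norm of $F$ outside a large box is therefore uniformly small. Convolution with $g_k$ has norm $O(k^{-2})$. So $G$ maps bounded subsets of $\mathcal C$ to relatively compact sets. For the same reasons the derivative $G'(B)$ is compact.

*Descent.* Let $Q(B)=1$, $G=G(B)$ and $r=\|G-B\|$. Let $q$ be the nonnegative symmetric bilinear form for which $q(Z,Z)$ is the time average of

$$\sum_x\frac{f(Y_x)}{Y_x}Z_x^2+\sum_{\text{bonds}}\frac{h(Y_x+Y_y)}{Y_x+Y_y}(Z_x+Z_y)^2 .$$

Then $q(B,Z)=(G,Z)$ and $q(B,B)=(G,B)=\|B\|^2$. It follows that $\|G\|^2=\|B\|^2+r^2$. The Cauchy–Schwarz inequality for $q$ gives $q(G,G)\ge\|G\|^4/\|B\|^2$.

Since $\tilde f(z)$ and $\tilde h(z)$ are convex functions of $z^2$,

$$I(Z)\ge I(B)+\tfrac12\big[q(Z,Z)-\|B\|^2\big].$$

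Taking $Z=sG$ we obtain

$$J(sG)\le J(B)-\frac{\|sG\|^2}{2\|B\|^2}\,r^2 . \tag{29}$$

All terms of $I$ are nonnegative and have degree at least four. So $Q(B)=1$ implies $\|B\|\ge c$ and $J(B)\ge\|B\|^2/4$. For $n\ge1$ the norms of the iterates thus stay between two positive constants. By (29), $J(B^{(n)})-J(B^{(n+1)})\ge cr_n^2$, and therefore $r_n\to0$.

Next, $Q(G(B^{(n)}))=1+O(r_n)$, and $s_n$ lies between $1$ and $Q(G(B^{(n)}))^{-1/2}$. Hence $\|B^{(n+1)}-B^{(n)}\|\le Cr_n$ for large $n$. By compactness a subsequence converges to a nonzero $B^*\in\mathcal C$ with $G(B^*)=B^*$.

*Convergence.* We use the Łojasiewicz–Simon inequality [21, Thm. 1]. If an analytic function $J$ on a Hilbert space has a critical point $B^*$ whose Hessian is Fredholm of index zero, then near $B^*$

$$\|\nabla J(B)\|\ge c\,|J(B)-J(B^*)|^{1-\eta}$$

for some $\eta\in(0,\frac12]$. It applies because the Hessian is $1-G'(B^*)$.

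Put $\Delta_n=J(B^{(n)})-J(B^*)\ge0$. If $\Delta_n=0$, the iteration is stationary. Otherwise, while $B^{(n)}$ is near $B^*$,

$$\Delta_n^\eta-\Delta_{n+1}^\eta\ge c\,\Delta_n^{\eta-1}r_n^2\ge c\,r_n\ge c\,\|B^{(n+1)}-B^{(n)}\| .$$

Summation bounds the remaining path length by $C\Delta_n^\eta$. A late iterate close enough to $B^*$ therefore never leaves the neighbourhood, and the whole sequence converges.

The limit solves (16), so it is a smooth solution of the form (3). Monotonicity in $|k|$ gives $B_1^*\not\equiv0$. Then $F_1\ge c(B^*_1)^3$ and $g_1>0$ give $B_1^*>0$ everywhere. Finally $F_k\ge cB^*_{k-2}(B^*_1)^2$ gives $B_k^*>0$ by induction. ∎

## 6 The three decay laws in frequency and direction

It remains to decide when each type of direction occurs. Let $T_k$ be the Chebyshev polynomial, so that $T_k(\cosh t)=\cosh kt$. Note that $\mu_k=k^2\mu_1+(k^2-1)b$, and that $\mu_1$ increases with $\omega$.

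**Theorem 4.** *Let $d\ge2$ and let $k\ge3$ be odd. Each of the equations*

$$\mu_k=T_k(\mu_1-d+1)+d-1,\qquad \mu_k=d\,T_k(\mu_1/d) \tag{30}$$

*has exactly one solution above the band. Call these $\omega_k^-$ and $\omega_k^+$, respectively. Then $\omega_k^-<\omega_k^+$. All directions are slaved for $\omega<\omega_k^-$, and all are free for $\omega>\omega_k^+$. For $\omega_k^-<\omega<\omega_k^+$, each of the three types fills a nonempty open set.*

*Proof.* For $\vartheta\in\partial W_1$ the numbers $c_j=\cosh\vartheta^j$ range over the simplex $c_j\ge1$, $\sum c_j=\mu_1$. On it $\chi(k\vartheta)=\sum T_k(c_j)$ is strictly convex. Its maximum is taken at the vertices and its minimum at the centre. These two values are the right-hand sides of (30), and the first is strictly larger.

Each right-hand side minus $\mu_k$ is a convex function of $\mu_1$. It is negative at $\mu_1=d$ and tends to $+\infty$, so it changes sign exactly once. Below $\omega_k^-$ we get $kW_1\subset\operatorname{int}W_k$. Above $\omega_k^+$ we get $W_k\subset\operatorname{int}(kW_1)$.

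Between these frequencies the axes are free and the main diagonals are slaved. On the open segment from a vertex of the simplex to its centre there is a point with $\chi(k\vartheta)=\mu_k$ and $\vartheta^1>\vartheta^2>0$. The ratio $\sinh kt/\sinh t$ is strictly increasing for $t>0$. So the normals $\nabla\chi(\vartheta)$ and $\nabla\chi(k\vartheta)$ are linearly independent.

Let $u=y+z$, where $y$ and $z$ are positive multiples of these two normals. By (18),

$$\Gamma_k(u)\le k\gamma_1(y)+\gamma_k(z)=k\vartheta\cdot u .$$

The vector $u$ is normal to neither surface at $k\vartheta$. Hence $k\vartheta\cdot u$ is strictly less than both $\gamma_k(u)$ and $k\gamma_1(u)$, and $u$ is refracted. ∎

A refracted direction does not belong to the set $Z$ of Step 3. By (26) and Step 1, $\Gamma_k(u)$ is then strictly smaller than *every* sum $\gamma_{k_1}(u)+\dots+\gamma_{k_n}(u)$ with $\sum k_i=k$. By Theorems 2 and 3 it is the true exponent of a breather in every hard lattice. The rule of [9], applied direction by direction, is therefore false in every dimension $d\ge2$, for every odd $k\ge3$.

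Let us illustrate this with model III of [9], for which $V=z^2/2+z^4/4$, $\Phi=\phi_2z^2/2$ and $\phi_2=0.1$. The numbers below are evaluations of the closed formulas.

In the chain, (18) reduces to $\Gamma_k=\min(\gamma_k,k\gamma_1)$. At $\omega=1.3$ we find $\gamma_1\approx1.545$, $\gamma_3\approx4.942$ and $\gamma_5\approx6.017$. So the third harmonic is slaved and the fifth is free. By (23) all higher harmonics are free as well. This is the pattern observed in [9], whose tables list decimal logarithms. At the frequency where $\gamma_k=k\gamma_1$, (1) gives an extra factor for positive breathers: $|A_k(x)|$ is of order $|x|e^{-\gamma_k|x|}$.

On the square lattice the band edge is at $\omega\approx1.342$. For $k=3$, equations (30) become $t^3-3t=16$ with $\mu_1=t+1$, and $t^3-3t=7$ with $\mu_1=2t$. They give $\omega_3^-\approx1.477$ and $\omega_3^+\approx1.540$.

At $\omega=1.5$ the surfaces cross where $(\cosh\vartheta^1,\cosh\vartheta^2)\approx(2.895,1.355)$. The third harmonic is refracted at angles between about $3.8^\circ$ and $18.6^\circ$ from an axis. For a positive breather, in this sector of the first octant,

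$$|A_3(x)|\sim\text{const}(\hat x)\,|x|^{-1}e^{-3\vartheta\cdot x},\qquad 3\vartheta\approx(5.175,\ 2.459).$$

Closer to the axis the prefactor is $|x|^{-1/2}$. Closer to the diagonal it is $|x|^{-3/2}$.

## 7 Discussion

Formula (18) is a Fermat principle. The harmonic $k$ travels from the core to a point $y$ as the $k$-th power of the fundamental, and from $y$ to $x$ as a linear evanescent wave of frequency $k\omega$. Equation (27) is the phase-matching condition at the turning point.

In a chain the two legs are collinear, so a minimizing path can use just one of them. This is why the rule of [9] is correct there. In higher dimensions the two waves have different anisotropies, and a broken path can cost less than either straight one. Broken paths of a similar kind govern the decay of linear many-body bound states [14,15].

The results have the following limits.

- For frequencies below the band, or for asymmetric potentials, we have proved only the bound (12) when $d\ge2$. Harmonics with different staggering can then cancel, and we do not claim that the bound is attained.
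- Without positivity, the amplitudes in (15) and (19)–(21) may vanish for special solutions.
- Our constants are not uniform in $k$, so the decay in $k$-space discussed in [9] is not covered.

For positive breathers, (1) determines every harmonic up to constant factors on the whole lattice. The limits (19)–(21) could also serve as far-field boundary conditions in high-precision computations of two- and three-dimensional breathers.
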